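\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

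\title{Arithmetic and Thin Monodromy for\\ Quadratic Twists of Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twisting an elliptic surface at one singular fibre and one moving smooth fibre gives a family whose transcendental lattices were described by Doran and Kostiuk as a middle convolution.
We study the integral monodromy group of this family for a non-isotrivial surface twisted at a multiplicative fibre.
We show that the group is arithmetic whenever the surface is not rigid and has $p_g\geq1$, and that it is thin whenever the surface is extremal and has $p_g\geq 2$.
In particular, for a semistable surface with $p_g\geq2$, the monodromy is arithmetic if and only if there are more than $2p_g+4$ singular fibres.
\end{abstract}

\tableofcontents

\section{Introduction}

A quadratic twist of an elliptic surface $\cE\to\PP^1$ at one singular fibre and one moving smooth fibre produces a one-parameter family $\cE_a$.
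Besser and Livn\'e used such families to construct K3 surfaces over Shimura curves \cite{BL}.
Doran and Kostiuk identified their parabolic cohomology with a middle convolution \cite[Proposition 3]{DK}.
They deduced that it is irreducible, found its rank and local monodromies, and computed generators of the integral monodromy group $\Gamma$ for 38 rational surfaces.
These results do not say how large $\Gamma$ is in the isometry group of the lattice.
Zariski closures and finite quotients of monodromy groups of twist families have been studied in \cite{Kat,Hal,Zyw,EL}, but they do not detect whether the index is finite.
For families in which the elliptic surface varies with all of its moduli, finite index is a theorem of L\"onne \cite{Lon}.

Here we show that the size of $\Gamma$ is governed by the deformations of $\cE$, although $\cE$ does not move in the family.
Suppose that $\cE$ is not isotrivial and that the twisted fibre is multiplicative.
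The main result, Theorem \ref{thm:main}, has three parts.
The Zariski closure of $\Gamma$ always contains the special orthogonal group.
If $\cE$ is not rigid and $p_g(\cE)\geq1$, then $\Gamma$ has \emph{finite} index in the isometry group.
If $\cE$ is extremal and $p_g(\cE)\geq2$, then $\Gamma$ has \emph{infinite} index.
This decides the question for every such surface with $p_g\geq 2$ and no fibres of type $\II$, $\III$ or $\IV$.

Section \ref{sec:twists} recalls the matrices of Dettweiler and Reiter for the middle convolution and determines the Zariski closure.
Section \ref{sec:criteria} derives two arithmeticity criteria from a theorem of Benoist and Miquel \cite{BM}.
The second adapts an idea of Venkataramana \cite{Ven}, who used reflections to pass from a subspace to the whole space.

Section \ref{sec:nonrigid} treats non-rigid surfaces.
We lead a spare critical point of the functional invariant to the twisted fibre, and show that each resulting degeneration supplies enough unipotent elements.

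Section \ref{sec:extremal} treats extremal surfaces.
Using Degtyarev's tripod cycles \cite{Deg}, we construct coordinates in which each step of the moving fibre through the dessin is a reflection in a fixed hyperbolic Coxeter group.
Proving thinness by comparison with a reflection group is an idea of Fuchs, Meiri and Sarnak \cite{FMS}, who applied it to hypergeometric groups.

Section \ref{sec:conclusion} assembles the main theorem and lists the cases that remain undecided.

\section{Twist Families and the Middle Convolution}\label{sec:twists}

\subsection{Rigid and Extremal Surfaces}

All elliptic surfaces below are complex and relatively minimal, have base $\PP^1$ and a section, and have non-constant functional invariant $\cJ$, normalized to have special values $0,1,\infty$.
The projective monodromy group of the homological invariant $\cV$ then has finite index in $\mathrm{PSL}_2(\Z)$.
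Conversely, each lift to $\SL_2(\Z)$ of the projective monodromy of a non-constant $\cJ$ belongs to a unique elliptic surface \cite{Kod}.

The parabolic cohomology of $\cV$ is the orthogonal complement of the trivial lattice in $H^2(\cE)$ \cite[Proposition 2]{DK}.
We write $(2p_g(\cE),h(\cE))$ for its signature.
By Poincar\'e duality, we regard its rational classes as classes of locally finite $1$-cycles on the punctured sphere, with coefficients in $\cV_\Q$, that are homologous to compact cycles.
A cycle has this property if each of its arcs that runs into a puncture has coefficient in the image of $g-1$, where $g$ is the local monodromy.

\begin{definition}
Let $e_t$ be the ramification index of $\cJ$ at $t$, and set
$$R=\sum_{\cJ(t)\neq0,1,\infty}(e_t-1)+\sum_{\cJ(t)=0}(\lceil e_t/3\rceil-1)+\sum_{\cJ(t)=1}(\lceil e_t/2\rceil-1).$$
The surface $\cE$ is \emph{rigid} if $R=0$ and there is no fibre of type $\I_0^*$.
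It is \emph{extremal} if $h(\cE)=0$, that is, if it has maximal Picard number and finite Mordell-Weil group.
\end{definition}

Let $n_T$ denote the number of fibres of type $T$.
The following count underlies Nori's description of extremal surfaces \cite{Nor}.

\begin{lemma}\label{lem:h}
We have $h(\cE)=R+n_{\I_0^*}+n_{\II}+n_{\III}+n_{\IV}$.
\end{lemma}

\begin{proof}
With $\nu$ multiplicative and $\alpha$ additive fibres, the parabolic cohomology has rank $\nu+2\alpha-4$.
If $d=\deg\cJ$, the Euler characteristic is
$$12(p_g+1)=d+6\sum_{m\geq0}n_{\I_m^*}+2n_{\II}+3n_{\III}+4n_{\IV}+8n_{\IV^*}+9n_{\III^*}+10n_{\II^*}.$$
By Riemann-Hurwitz, the number of poles of $\cJ$ is
$$\nu+\sum_{m\geq1}n_{\I_m^*}=2+R+\tfrac d6-\tfrac23(n_{\II}+n_{\IV^*})-\tfrac12(n_{\III}+n_{\III^*})-\tfrac13(n_{\IV}+n_{\II^*}).$$
Substitute both formulas into $h=\nu+2\alpha-4-2p_g$.
\end{proof}

Place a singular fibre of $\cE$ at $t=\infty$, and let $t_1,\dots,t_n$ be the positions of the others.
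For $a\in\CC-\{t_1,\dots,t_n\}$, let $\cE_a$ be the twist of $\cE$ by $\sqrt{t-a}$, with homological invariant $\cV_a$.
The parabolic cohomology lattices of the $\cV_a$ form a local system.
We write $W_\Z$ for its fibre and $W=W_\Z\otimes\Q$, and let $\Gamma\subseteq\mathrm{O}(W_\Z)$ be its monodromy group.
This local system is the middle convolution $\mathrm{MC}_{-1}(\cV)$, so $\Gamma$ is absolutely irreducible \cite[Proposition 3]{DK}, \cite[\S2]{DR}.

\begin{definition}
The group $\Gamma$ is \emph{arithmetic} if it has finite index in $\mathrm{O}(W_\Z)$.
It is \emph{thin} if it has infinite index and its Zariski closure contains $\SO(W)$.
\end{definition}

\subsection{Matrices for the Middle Convolution}

From here to the end of Section \ref{sec:nonrigid}, \emph{the fibre of $\cE$ at $\infty$ is multiplicative}.
Then
\begin{equation}\label{eq:signature}
p_g(\cE_a)=p_g(\cE)+1,\qquad h(\cE_a)=h(\cE)+1.
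\end{equation}
Choose a ray from $a$ to $\infty$ and arcs from $a$ to $t_1,\dots,t_n$, meeting only at $a$ and numbered in their cyclic order after the ray.
Off the ray we identify $\cV_a$ with $\cV$.
Let $V$ be the rational fibre of $\cV$ at $a$, with symplectic form $\omega$, and let $g_k$ be the monodromy around $t_k$, acting on the left.
The product $g=g_1\cdots g_n$ is unipotent and non-trivial.
We fix $v,v^*\in V$ with $gv=v$ and $\omega(v^*,v)=1$.

\begin{theorem*}[Dettweiler-Reiter {\cite[Theorem 1.1 and \S\S2--3]{DR}}]
Let $V_k=\mathrm{im}(g_k-1)$.
Then $W=\bigoplus_k\iota_kV_k$, where $\iota_ky$ is the class of the $k$-th arc with coefficient $y$.
The group $\Gamma$ is generated by the maps
\begin{equation}\label{eq:Mk}
M_kx=x-\iota_k\Big((g_k+1)x_k+(g_k-1)\big(\textstyle\sum_{j<k}x_j-\sum_{j>k}x_j\big)\Big),\qquad x=\sum_j\iota_jx_j.
\end{equation}
\end{theorem*}

In \cite{DR} the arcs appear as Pochhammer contours, and one divides by a subspace isomorphic to $\ker(g+1)$, which is zero here.
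For $x_k=(g_k-1)w_k$, put
$$\phi_k(x)=(g_k+1)w_k+\sum_{j<k}x_j-\sum_{j>k}x_j,\qquad\gen{x,\iota_ky}=\omega(\phi_k(x),y).$$
This defines a symmetric form on $W$, and $M_kx=x-\iota_k(g_k-1)\phi_k(x)$.
The form is invariant because $\omega((g_k+1)\phi,(g_k-1)\phi)=2\omega(\phi,(g_k-1)\phi)$.
By Schur's lemma it is a non-zero multiple of the intersection form.
The expression for $M_k$ shows that the fixed space of $M_k$ is $(\iota_kV_k)^\perp$.
It also gives the following property.
\begin{itemize}
\item[$(*)$] An isometry of $W$ commutes with $M_k$ if it preserves $\iota_kV_k$ and acts there by an element of $\SL(V)$ that commutes with $g_k$.
\end{itemize}

\begin{definition}
A \emph{block} is an interval $I=\{k,\dots,l\}$.
It is \emph{irreducible} if the $g_i$ with $i\in I$ preserve no line in $V$.
We set $g_I=g_k\cdots g_l$, $M_I=M_k\cdots M_l$ and $W_I=\bigoplus_{i\in I}\iota_iV_i$, and let $\Gamma_I$ be the group generated by $M_k,\dots,M_l$.
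Finally,
$$\sigma x=\sum_jx_j,\qquad\Phi_I(w)=\sum_{i\in I}\iota_i(g_i-1)g_{i+1}\cdots g_lw.$$
\end{definition}

Let $x\in W_I$, let $x'$ be supported on indices after $I$, and let $j\notin I$.
Then
\begin{gather}
\sigma\Phi_I(w)=(g_I-1)w,\qquad\gen{\Phi_I(w),x}=\omega((g_I+1)w,\sigma x),\qquad\gen{x,x'}=\omega(\sigma x,\sigma x'),\label{eq:pair}\\
M_Ix=-x-\Phi_I(\sigma x),\qquad M_I\iota_jy=\iota_jy\pm\Phi_I(y).\label{eq:MI}
\end{gather}
The first two identities are telescoping sums, and the third is immediate.
For \eqref{eq:MI}, apply $M_l,\dots,M_k$ in turn.

\begin{lemma}\label{lem:span}
If $I$ is irreducible and $x\in W_I$ is not orthogonal to $W_I$, then $\Gamma_Ix$ spans $W_I$.
\end{lemma}

\begin{proof}
For $i\in I$, let $Y_i\subseteq V_i$ consist of the $y$ for which $\iota_iy$ lies in the span.
Some $M_i$ moves $x$, so some $Y_i$ is non-zero.
By \eqref{eq:Mk}, $(g_i-1)Y_j\subseteq Y_i$ for all $i,j\in I$.
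Hence $\sum Y_j$ is invariant and equals $V$, and therefore $Y_i=V_i$.
\end{proof}

For a non-zero isotropic vector $f$ and $x\in f^\perp$, put
$$(f\wedge x)(y)=\gen{y,f}x-\gen{y,x}f,\qquad E(f,x)=\exp(f\wedge x).$$
The map $x\mapsto E(f,x)$ identifies $f^\perp/\Q f$ with the group $U_f$ of isometries that fix $f$ and act trivially on $f^\perp/\Q f$.
This is the unipotent radical of the stabilizer of the line $\Q f$.

\begin{lemma}\label{lem:unipotent}
Let $I$ be irreducible, and suppose that $g_I\neq\pm1$ preserves $\Q v$.
Put $e_I=\Phi_I(v)$ and $u_I=\Phi_I(v^*)$.
Then $e_I$ is non-zero and isotropic, $u_I\in e_I^\perp$ is not isotropic, and $M_I^2=E(e_I,cu_I)$ with $c\neq0$.
\end{lemma}

\begin{proof}
Write $g_Iv=\epsilon v$ and $g_Iv^*=\epsilon(v^*+\kappa v)$, with $\epsilon=\pm1$ and $\kappa\neq0$.
Irreducibility makes $\Phi_I$ injective.
By \eqref{eq:pair}, $\gen{e_I,e_I}=\gen{e_I,u_I}=0$ and $\gen{u_I,u_I}=2\epsilon\kappa$.
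By \eqref{eq:MI}, $M_I\Phi_I=-\Phi_Ig_I$, and $M_I^2-1$ has image in $\Phi_I(V)$.
Thus $M_I^2$ fixes $e_I$ and sends $u_I$ to $u_I+2\kappa e_I$.
For $x\in e_I^\perp$, the equality $\gen{M_I^2x,M_I^2u_I}=\gen{x,u_I}$ now forces $M_I^2x-x\in\Q e_I$.
So $M_I^2=E(e_I,y)$, where $y\in\Phi_I(V)$ and $y\notin\Q e_I$.
\end{proof}

For the block $\{1,\dots,n\}$ we write simply $e$ and $u$.

\subsection{The Zariski Closure}

\begin{proposition}\label{prop:dense}
The Zariski closure of $\Gamma$ is $\mathrm{O}(W)$ if $\cE$ has a second multiplicative fibre, and $\SO(W)$ otherwise.
\end{proposition}

\begin{proof}
The complex Lie algebra $\mathfrak g$ of the closure is reductive.
It contains $e\wedge u$, which has exactly one non-trivial Jordan block, of size three.
In a decomposition of $W_\CC$ into irreducible $\mathfrak g$-modules, this element acts non-trivially on exactly one summand.
That summand therefore has multiplicity one and dimension at least three, and $\Gamma$ permutes the summands transitively.
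Each $M_k-1$ has rank at most two, so $M_k$ moves no summand.
Hence $\mathfrak g$ is irreducible.

We finish as in \cite{Kos}.
By Jacobson-Morozov, $\mathfrak g$ contains an element with eigenvalues $2,0,-2$ on a decomposition $W_\CC=\CC e\oplus N\oplus\CC e'$.
It grades $\mathfrak g$ in degrees $2,0,-2$.
Irreducibility and the Poincar\'e-Birkhoff-Witt theorem give $\mathfrak g_{-2}e=N=\mathfrak g_2e'$.
Thus $\mathfrak g$ contains $e\wedge N$ and $e'\wedge N$, which generate $\mathfrak{so}(W_\CC)$.
Finally, $\det M_k=\det(-g_k|V_k)$ equals $-1$ exactly when the fibre at $t_k$ is multiplicative.
\end{proof}

\section{Criteria for Arithmeticity}\label{sec:criteria}

We use the following special cases of two theorems on lattices.
The first builds on work of Raghunathan, Venkataramana and Oh.
Let $W'$ be a non-degenerate rational quadratic space of dimension at least $5$ and real Witt index at least $2$.

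\begin{theorem*}[Benoist-Miquel \cite{BM}]
A discrete Zariski dense subgroup of $\SO(W'_{\mathbf R})$ that contains a lattice in $U_f(\mathbf R)$, for some non-zero isotropic $f$, is a lattice.
\end{theorem*}

\begin{theorem*}[Margulis {\cite[Chapter IV]{Mar}}]
An infinite normal subgroup of a lattice in $\mathrm{O}(W'_{\mathbf R})$ has finite index.
\end{theorem*}

\begin{definition}
Let $\hat\Gamma$ be the normalizer of $\Gamma$ in $\mathrm{O}(W_\Z)$.
For a non-zero isotropic $f\in W$, set
$$\cU(f)=\{x\in f^\perp\mid E(f,mx)\in\hat\Gamma\text{ for some integer }m\geq1\}.$$
\end{definition}

This is a subspace containing $f$, and it is preserved by the stabilizer of $\Q f$ in $\hat\Gamma$.
Lemma \ref{lem:unipotent} says that $u_I\in\cU(e_I)$.

\begin{lemma}\label{lem:full}
Suppose that $W$ has dimension at least $5$ and real Witt index at least $2$.
If $\cU(f)=f^\perp$ for some $f$, then $\Gamma$ is arithmetic.
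\end{lemma}

\begin{proof}
By Proposition \ref{prop:dense} and the first theorem, $\hat\Gamma$ is a lattice, so it has finite index in $\mathrm{O}(W_\Z)$.
Apply the second theorem to $\Gamma\subseteq\hat\Gamma$.
\end{proof}

\begin{lemma}\label{lem:grow}
Suppose that $\Gamma$ contains a reflection, and that some $\cU(f)/\Q f$ contains a non-degenerate indefinite subspace $N$ of dimension at least $4$.
Then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
Choose $f$ and $N$ with $\dim N$ maximal.
If $\dim N=\dim W-2$, Lemma \ref{lem:full} applies.
Suppose that $\dim N$ is smaller.
Fix a vector whose reflection lies in $\Gamma$, and call its $\Gamma$-translates roots.
By Proposition \ref{prop:dense}, the roots are Zariski dense in an affine quadric $\gen{x,x}=\text{constant}$.

Choose a root $\delta_0$ with $\gen{\delta_0,f}\neq0$.
Let $W'$ be spanned by $\delta_0$ and the preimage $\tilde N$ of $N$ in $f^\perp$.
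Then $W'$ is the sum of $N$ and a hyperbolic plane, and $f^\perp\cap W'=\tilde N$.
The reflection in $\delta_0$ preserves $W'$ and sends $f$ to a vector not orthogonal to $f$.
Let $\SO(W')$ act trivially on $W'^\perp$.
Then $\hat\Gamma\cap\SO(W')$ contains lattices in two opposite unipotent radicals.
It is thus Zariski dense in $\SO(W')$, and by Benoist-Miquel it has finite index in $\mathrm{O}(W_\Z)\cap\SO(W')$.
In particular, $\cU(f_1)\supseteq f_1^\perp\cap W'$ for every non-zero isotropic $f_1\in W'$.

Since $W'\neq W$, there is a root $\delta_1$ whose projections to $W'$ and to $W'^\perp$ both have non-zero norm.
The space $W'\cap\delta_1^\perp$ is non-degenerate, indefinite and of dimension at least $5$.
By Meyer's theorem it contains a non-zero isotropic vector $f_1$.
The reflection in $\delta_1$ fixes $f_1$, and it moves some vector of $f_1^\perp\cap W'$ because the projection of $\delta_1$ to $W'$ is not a multiple of $f_1$.
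Therefore $\delta_1\in\cU(f_1)$, and $\cU(f_1)\supseteq f_1^\perp\cap(W'\oplus\Q\delta_1)$.
This contradicts the maximality of $\dim N$.
\end{proof}

\section{Twists of Non-Rigid Surfaces}\label{sec:nonrigid}

In this section $\cE$ is not rigid and $p_g(\cE)\geq1$.
By \eqref{eq:signature}, $\dim W\geq5$.

\subsection{Splitting the Homological Invariant}

\begin{lemma}\label{lem:arc}
Let $c$ be a simple critical point of $\cJ$ which is the only critical point in its fibre, and suppose that $\beta=\cJ(c)\notin\{0,1,\infty\}$.
There is an embedded arc from $\beta$ to $\infty$, avoiding $0$, $1$ and the other critical values, one of whose lifts joins $c$ to the pole $t=\infty$.
\end{lemma}

\begin{proof}
Join a base point to $0,1,\infty$ and the critical values by arcs that meet only at the base point.
This gives a transitive tuple of permutations of a fibre of $\cJ$.
Let $\tau$ be the transposition attached to $\beta$, and let $O$ be the cycle of the permutation at $\infty$ that corresponds to the pole $t=\infty$.
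Form the graph that joins $x$ to $\pi(x)$ for each entry $\pi$ of the tuple.
Choose the arcs so that the distance $\ell$ from the support of $\tau$ to $O$ is minimal.

Suppose that $\ell>0$.
The Hurwitz moves $(\pi,\tau)\leftrightarrow(\tau,\tau\pi\tau)$ change neither $\tau$ nor $O$.
They also preserve the graph obtained by identifying the two points of the support, so they preserve $\ell$.
A shortest path starts with a step $\pi^{\pm1}$ for some entry $\pi$.
Use these moves to bring $\tau$ next to that entry, and then apply whichever of
$$(\pi,\tau)\mapsto(\pi\tau\pi^{-1},\pi),\qquad(\tau,\pi)\mapsto(\pi,\pi^{-1}\tau\pi)$$
puts the second point of the path into the support of the transposition.
The rest of the path uses only other entries, which are unchanged.
So $\ell$ has decreased, a contradiction.

Thus $\ell=0$, and the union of the arcs to $\beta$ and to $\infty$ has the required lift.
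\end{proof}

\begin{proposition}\label{prop:split}
After replacing $\cE$ by a surface with the same monodromy tuple and choosing the arcs suitably, we can divide $\{1,\dots,n\}$ into consecutive blocks $I,I'$ with the following properties.
Both $g_I$ and $g_{I'}$ preserve $\Q v$, the block $I'$ is irreducible, $g_{I'}\neq\pm1$, and one of these cases holds:
\begin{enumerate}[label=(\Alph*)]
\item $I$ is irreducible and $g_I\neq\pm1$;
\item $I=\{1\}$ and $g_1v=-v$;
\item $I=\{1\}$, $g_1v=v$, and the ray and the first arc lie in a disc $F$ which is a component of $\cJ^{-1}(\Delta)$ and contains $c$, where $\Delta$ is a thin neighbourhood of an arc as in Lemma \ref{lem:arc}.
\end{enumerate}
\end{proposition}

\begin{proof}
If there is an $\I_0^*$ fibre, take it to be $t_1$; this is case (B).
Otherwise $R>0$, and we first produce a point $c$ as in Lemma \ref{lem:arc}.
Near a point contributing to $R$, the branched covering $\cJ$ has the form $z^m$.
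Replace it there by $z^{m-3}(z-\varepsilon)^3$ if $\cJ=0$, and by $z^{m-2}(z-\varepsilon)^2$ if $\cJ=1$.
At other values use $z^{m-1}(z-\varepsilon)$.
By Riemann's existence theorem, the new covering is a rational function, and it has the desired critical point.
Its projective monodromy around $z=\varepsilon$ is trivial, so $\cV$ is still a homological invariant for it.

Take $\Delta$ as in (C), and let $F$ be the component of $\cJ^{-1}(\Delta)$ containing $t=\infty$.
Then $c\in F$.
By Riemann-Hurwitz, $F$ is either a disc with two poles or an annulus with one pole.
Since $\Delta$ avoids $0$ and $1$, the monodromy over $F$ preserves a line.
The monodromy along each boundary circle of $F$ is different from $\pm1$, because the circle covers $\partial\Delta$ with positive degree.
Choose $a$ and the ray in $F$, so that the invariant line is $\Q v$.

If $F$ is a disc, let the first arc run in $F$ to the second pole.
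The block $\{2,\dots,n\}$ is irreducible: its only possible invariant line is $\Q v$, and $g_1$ preserves that line.
We are in case (B) or (C).

If $F$ is an annulus, let $I$ and $I'$ consist of the singular points in the two complementary discs.
On either disc, $\cJ$ can be capped off over $\Delta$ by a power map to give a branched covering of the sphere.
So each block has projective monodromy of finite index in $\mathrm{PSL}_2(\Z)$, and we are in case (A).
\end{proof}

\subsection{Isotropic Planes}

\begin{proposition}\label{prop:AB}
In cases (A) and (B), the group $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
Write
$$g_Iy=\epsilon(y+\kappa_1\omega(y,v)v),\qquad g_{I'}y=\epsilon(y+\kappa_2\omega(y,v)v).$$
The sign $\epsilon$ is the same in both because $gv=v$.
Let $e_1,u_1$ be the images of $v,v^*$ under $\Phi_I$, and let $e_2,u_2$ be their images under $\Phi_{I'}$.
By \eqref{eq:pair}, $e_1$ and $e_2$ span an isotropic plane.
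So by Lemma \ref{lem:full} it is enough to show that $\cU(e_i)=e_i^\perp$ for one $i$.

\emph{The sign $\epsilon=1$.}
This occurs only in case (A).
By \eqref{eq:pair}, $e_1\perp W_{I'}$, $e_2\perp W_I$ and $u_1\perp u_2$.
Moreover $e=e_1+e_2$ and $u=u_1+u_2+\kappa_2e_1$.
By Lemma \ref{lem:unipotent}, $M_I^2$ fixes $e$ and adds to $u$ a non-zero multiple of $e_1$.
Since $u\in\cU(e)$, we get $e_1\in\cU(e)$.
As $e\wedge e_1=e_2\wedge e_1$, this means that
\begin{equation}\label{eq:plane}
e_1\in\cU(e_2),\qquad e_2\in\cU(e_1).
\end{equation}
Now $\Gamma_{I'}$ fixes $e_1$, and $e_2$ is not orthogonal to $W_{I'}$.
Lemma \ref{lem:span} gives $W_{I'}\subseteq\cU(e_1)$, and likewise $W_I\subseteq\cU(e_2)$.

\emph{The sign $\epsilon=-1$.}
Here $e_1\perp W_I$, $e_2\perp W_{I'}$ and $\sigma e_1=\sigma e_2=-2v$.
Let $Z=E(e_1,be_2)$ with $b\in\Q$.
For $x\in W_I$ and $m\in\Z$, equations \eqref{eq:pair} and \eqref{eq:MI} give
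$$Zx=x+2b\,\omega(\sigma x,v)e_1,\qquad M_I^{2m}x=x-m\kappa_1\omega(\sigma x,v)e_1.$$
The same formulas hold on $W_{I'}$ with $M_{I'}$, $\kappa_2$ and $e_2$.
Choose $b\neq0$ so that $Z$ preserves $W_\Z$ and $2b$ is an integer multiple of each non-zero $\kappa_i$.
Then $Z$ agrees on $W_{I'}$ with a power of $M_{I'}$, so by $(*)$ it normalizes $\Gamma_{I'}$.
In case (A) it normalizes $\Gamma_I$ for the same reason.
In case (B) it acts on $V_1=V$ by a unipotent map fixing $v$, so it commutes with $M_1$ by $(*)$.
Thus $Z\in\hat\Gamma$, and \eqref{eq:plane} holds again.

The group $\Gamma_{I'}$ fixes $e_2$, and $u_2\in\cU(e_2)$ is not isotropic.
Lemma \ref{lem:span} gives $W_{I'}\subseteq\cU(e_2)$.
In case (B) we are done, since $e_2^\perp=W_{I'}\oplus\Q e_1$.
In case (A) we also get $W_I\subseteq\cU(e_1)$.

\emph{Conclusion in case (A).}
For either sign, we have a decomposition $W=Y_1\oplus Y_2$ with $Y_i\subseteq\cU(e_i)$.
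Since $Y_2\perp e_2$, there is $y\in Y_1$ with $\gen{y,e_2}\neq0$.
For $x\in Y_2\cap e_1^\perp$, a power of $E(e_2,x)$ lies in $\hat\Gamma$ and fixes $e_1$.
Hence $e_2\wedge x$ preserves $\cU(e_1)$, and
$$\gen{y,e_2}x-\gen{y,x}e_2\in\cU(e_1).$$
By \eqref{eq:plane}, $x\in\cU(e_1)$.
Therefore $\cU(e_1)=Y_1\oplus(Y_2\cap e_1^\perp)=e_1^\perp$.
\end{proof}

\subsection{Colliding Multiplicative Fibres}

Case (C) supplies only one new vector in $\cU(e)$.
We obtain more by deforming $\cE$.
Let $H$ be the rational parabolic cohomology of $\cV$ itself.
An element of $\ker\sigma$ is a cycle that can be pushed off $a$ and the ray, so it defines a class in $H$.
This map $\ker\sigma\to H$ is surjective and preserves intersection numbers.
By \eqref{eq:pair}, $\ker\sigma=\{e,u\}^\perp$, whose radical is $\Q e$.
We obtain an orthogonal decomposition
\begin{equation}\label{eq:cusp}
e^\perp/\Q e=\Q u\oplus H.
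\end{equation}

We need three facts about a polarized integral variation of Hodge structure on an algebraic curve.
The invariant part is a constant sub-variation \cite[4.1.2]{Del}, \cite[7.22]{Sch}.
The identity component of the Zariski closure of monodromy is semisimple \cite[4.2.9]{Del}.
Along a ray into a puncture with local parameter $s$, the Hodge norm of a non-zero flat section is bounded below by a positive multiple of some power of $|\log|s||$ \cite[6.6, 6.6$'$]{Sch}.

\begin{proposition}\label{prop:C}
In case (C), the group $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
The map $M_1$ is the reflection in $\delta=\iota_1v$.
By \eqref{eq:pair}, $\gen{e,\delta}=0$ and $\gen{u,\delta}=2$.
So $M_1$ fixes $e$ and moves $u\in\cU(e)$, whence $\delta\in\cU(e)$.
Write $\sigma u=\kappa v$, and put
$$\xi=\delta-u/\kappa\in\cU(e)\cap\ker\sigma.$$
In the homology of $\cV$, the chain $u$ differs by a boundary from the ray with coefficient $\kappa v$.
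The class of $\xi$ in $H$ is therefore the path in $F$ from $\infty$ to $t_1$ with coefficient $v$.

\emph{Deforming $\cE$.}
Let $\beta$ vary, keeping the other critical values fixed.
The corresponding Hurwitz space is a smooth algebraic curve $A$.
After a finite \'etale base change that labels the points over $0,1,\infty$, it carries an algebraic family of elliptic surfaces through $\cE$.
This family has constant topological type, and we keep the distinguished fibre at $t=\infty$.
The spaces $H$ form a polarized variation of Hodge structure on $A$.
After a further base change, its monodromy group $\Pi$ has connected, and hence semisimple, Zariski closure.

The twists of these surfaces form a two-parameter family whose base is fibred over $A$.
The monodromy of this family normalizes $\Gamma$, so it lies in $\hat\Gamma$.
Given a loop in $A$, slide $a$ far out along the ray and lift the loop with $a$ constant.
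Along the lift, all finite singular fibres of the untwisted surfaces lie in $|t|<|a|$, where the twist is trivial.
The resulting element of $\hat\Gamma$ thus preserves $\ker\sigma$ and its radical $\Q e$, and up to sign it acts on $H$ by the monodromy of the given loop.
Consequently, in terms of \eqref{eq:cusp},
\begin{equation}\label{eq:orbit}
\cU(e)/\Q e\supseteq\Q u\oplus\mathrm{span}(\Pi\xi).
\end{equation}

\emph{A period estimate.}
Let $\beta$ tend to $\infty$ along the arc of Lemma \ref{lem:arc}, which we take to be eventually radial in the Tate parameter $q$.
Let the two singular fibres in $F$ have types $\I_m$ and $\I_k$.
Fix a small disc $|q|<\eta$ about $\cJ=\infty$.
Once $\beta$ enters it, the part of $F$ above it is a disc on which $q$ has zeros of orders $m,k$ and one further simple critical point.
Such a covering is determined by its critical value, so it has the form
$$q=z^m(z-s)^k,\qquad s\to0.$$
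Over this disc the surface is the Tate curve $\CC^\times/q^\Z$, with fibre coordinate $w$.
The class $\xi$ is a fixed multiple of the segment $[0,s]$ times the circle $|w|=1$.
Outside the disc, the surface does not depend on $s$.

A holomorphic $2$-form has the shape $\Omega=f(z)\,dz\wedge dw/w$ over the disc, with $f$ holomorphic.
Its period on $\xi$ is a fixed multiple of $\int_0^sf\,dz$.
The fibres have area $2\pi|\log|q||$, which is bounded below.
So the $L^2$-norm $\|\Omega\|$ bounds the $L^2$-norm of $f$ on a fixed disc about $0$, and $|\int_\xi\Omega|\leq C|s|\,\|\Omega\|$.

The two pieces are glued by the coordinate $q^{1/(m+k)}=z(1-s/z)^{k/(m+k)}$ near the boundary of the disc.
This depends holomorphically on $s$, including at $s=0$.
The $2$-forms are then the sections of a holomorphic family of line bundles on $\PP^1$ of degree $p_g(\cE)-1\geq0$.
Hence there is a holomorphic family of forms with $f\neq0$ at $z=s=0$.
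Its period on $\xi$ is non-zero for small $s\neq0$.
Thus the Hodge norm satisfies
\begin{equation}\label{eq:estimate}
0<\|\xi^{2,0}\|\leq C|s|.
\end{equation}

\emph{Conclusion.}
Write $\xi=\xi'+\xi''$, with $\xi'$ invariant under $\Pi$ and $\xi''$ orthogonal to the invariants.
The norm of $\xi'^{\,2,0}$ is constant, so it vanishes by \eqref{eq:estimate}.
Hence \eqref{eq:estimate} holds for $\xi''$, and $\xi''\neq0$.
If $\xi''$ were isotropic, its Hodge norm would equal $2\|\xi''^{\,2,0}\|=O(|s|)$, contrary to the lower bound recalled above.
So $\xi''$ is not isotropic.

By semisimplicity, $S=\mathrm{span}(\Pi\xi'')$ lies in $\mathrm{span}(\Pi\xi)$.
The quotient of $S$ by its radical is non-zero and has no invariants.
It has dimension at least $3$, since a connected semisimple group acts trivially on a non-degenerate quadratic space of smaller dimension.
It is indefinite, since otherwise $\Pi$ would act on it through a finite group.
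By \eqref{eq:orbit}, $\cU(e)/\Q e$ contains a non-degenerate indefinite subspace of dimension at least $4$.
Lemma \ref{lem:grow} finishes the proof.
\end{proof}

\section{Twists of Extremal Surfaces}\label{sec:extremal}

In this section the twisted fibre may have any type, and we assume that $h(\cE_a)=1$.
By Lemma \ref{lem:h}, $R=0$, and the fixed singular fibres of $\cE_a$ have types $\I_m$, $\I_m^*$ with $m\geq1$, $\II^*$, $\III^*$ or $\IV^*$.

\subsection{Cycles Attached to the Dessin}

The \emph{dessin} is the graph $\cJ^{-1}([0,1])$, with black vertices over $0$ and white vertices over $1$.
A vertex carrying a smooth fibre has valence $3$ if it is black and $2$ if it is white.
Fibres of types $\II^*$ and $\IV^*$ sit at black vertices of valence $2$ and $1$, and fibres of type $\III^*$ sit at white vertices of valence $1$.
We call the poles of $\cJ$ \emph{cusps}.
The components of the preimage of $(-\infty,0)\cup(1,\infty)$ are called \emph{legs}, and each is oriented from its vertex to its cusp.

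The edges and legs cut the sphere into triangles, each with one cusp.
A \emph{cusp vector} on a triangle or leg is a primitive flat section spanning the line preserved at its cusp.
The tessellation of the upper half-plane by $\SL_2(\Z)$ shows the following.
The cusp vectors $v,v'$ of the two triangles along an edge form a basis.
Their signs can be chosen so that the successive legs at the black end carry $\pm v',\pm v,\pm(v+v')$ cyclically, and we then call the pair \emph{normalized}.
The legs at the white end carry $\pm v$ and $\pm v'$ alternately, and a normalized pair for the next edge at that end is $(v,-v')$.

Now place $a$ in the interior of an edge, and define cycles with coefficients in $\cV_a$.

\begin{definition}
The cycles $\delta,\delta'$ are the arcs from $a$ to the cusps of the two adjacent triangles.
Their coefficients are cusp vectors that form a normalized pair when continued to the black end of the edge.
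The set $Y$ consists of the following cycles $y$, each with a weight $\mu_y$:
\begin{itemize}
\item for each black vertex of valence $3$, the \emph{tripod} formed by its legs, with cusp vectors summing to zero at the vertex; here $\mu_y=1$;
\item each leg at a singular vertex, with its cusp vector; here $\mu_y=1,2,3$ for the types $\II^*,\III^*,\IV^*$ respectively.
\end{itemize}
\end{definition}

All of these cycles define classes in $W$.
Each $y$ is determined up to sign, and the pair $(\delta,\delta')$ is determined up to order and a common sign.

\begin{lemma}\label{lem:move}
Move $a$ around an end $x$ of its edge to the next edge, crossing the leg of the triangle that contains $\delta$.
Denote the cycles at the new position, transported back, by the subscript $1$.
If $x$ is white of valence $2$, the classes $\delta,\delta'$ and $y\in Y$ are unchanged, for suitable signs.
Otherwise let $y\in Y$ contain the crossed leg.
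Then, for suitable signs,
$$\delta_1=\delta,\qquad\delta'_1=\delta'+\mu_y(\delta-y),\qquad y_1=2\delta-y,$$
and the other elements of $Y$ are unchanged.
\end{lemma}

\begin{proof}
We delete the vertices from the sphere.
This embeds $W$ in a larger space of locally finite homology, in which every leg is a cycle.
Legs that are not crossed are transported to themselves, and $\delta$ is transported to $\delta_1$.

Let $[b]$ be the segment from $a$ to $x$ whose coefficient near $x$ is $b$.
Let $v,w$ be the coefficients of $\delta,\delta'$ continued to $x$.
If $x$ is black, then $(v,w)$ is normalized.
If $x$ is white, then $(v,-w)$ is normalized, because the monodromy around $a$ is $-1$.
The two triangles give
$$\delta=[v]+\lambda,\qquad\delta'=[w]+\lambda',$$
where $\lambda,\lambda'$ are their legs at $x$, with coefficients $v,w$.

After $a$ crosses the leg, the coefficient of $\delta$ is continued to $x$ around the other side of $a$, so it arrives as $-v$.
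Thus $\delta=[-v]+\lambda_1$, and
$$\lambda_1=2\delta-\lambda.$$
The normalization at the new edge gives $\delta_1'=[w_1]+\lambda_1'$.
Here $w_1=v+w$ if $x$ is black and $w_1=w$ if $x$ is white, and $\lambda_1'$ is the next leg with coefficient $w_1$.

If $x$ is white of valence $2$, then $\lambda_1'=\lambda'$, so $\delta_1'=\delta'$.
If $x$ is black of valence $3$, then $y=\lambda+\lambda'-\lambda_1'$ and $y_1=\lambda_1+\lambda_1'-\lambda'$.
This gives the stated formulas with $\mu_y=1$.

If $x$ is singular, then $y=\lambda$ and $y_1=\lambda_1$.
Let $g_x$ be the monodromy around $x$ in the direction of the move.
It identifies the coefficients on coinciding legs, as follows.
$$\begin{array}{c|c|c|c}
\text{Type}&(g_xv,\ g_xw)&\text{Legs}&\delta_1'\\
\hline
\II^*&(v+w,\ -v)&\lambda_1'=\lambda'&\delta'+(\delta-\lambda)\\
\III^*&(w,\ -v)&\lambda'=\lambda,\ \lambda_1'=\lambda_1&\delta'+2(\delta-\lambda)\\
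\IV^*&(w,\ -v-w)&\lambda'=\lambda,\ \lambda_1'=\lambda_1&\delta'+3(\delta-\lambda)
\end{array}$$
It remains to justify the second column.
The map $g_x$ shifts the sequence of cusp vectors by the valence of $x$, which determines it up to sign.
For $\II^*$ and $\IV^*$, the traces $1$ and $-1$ fix the sign.
For $\III^*$, write $g_xv=\epsilon w$.
The sign $\epsilon$ depends only on the fibre type, so we may compute it on the surface with $\cJ=t$ and fibres $\II,\III^*,\I_1$.
Its dessin is a single edge, with normalized pair $(v,v')$.
A loop around the edge sends $v$ to $-v'$ at the fibre $\II$, whose monodromy is minus that of $\IV^*$.
It then sends $-v'$ to $\epsilon v$ at the fibre $\III^*$.
The loop encircles the fibre $\I_1$, so $\epsilon=1$.
\end{proof}

\subsection{A Hyperbolic Coxeter Group}

On $\Q^2\oplus\Q^Y$, with coordinates $(P,P',(z_y))$, consider the form
$$Q=\sum_{y\in Y}\mu_yz_y^2-4PP'$$
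of signature $(|Y|+1,1)$.
Let $G$ be the group generated by the reflections
$$S\colon P\leftrightarrow P',\qquad D_y\colon z_y\mapsto-z_y,\qquad R_y\colon(P',z_y)\mapsto(P'+\mu_y(P-z_y),\ 2P-z_y),$$
each of which fixes the coordinates not shown.
Define
$$\Theta\colon W\to\Q^2\oplus\Q^Y,\qquad\Theta x=\big(x\cdot\delta,\ x\cdot\delta',\ (x\cdot y)_{y\in Y}\big),$$
where the dot denotes the intersection form.

\begin{lemma}\label{lem:theta}
For each $\gamma\in\Gamma$ there is $\tilde\gamma\in G$ with $\Theta\gamma=\pm\tilde\gamma\Theta$.
The map $\Theta$ is injective, and $Q\circ\Theta$ is a non-zero multiple of the intersection form.
\end{lemma}

\begin{proof}
The fundamental group of $\PP^1-\{0,1,\infty\}$ is generated by the loops around $0$ and $1$.
So every loop of $a$ is homotopic to a sequence of the moves in Lemma \ref{lem:move}.
(If $\cE_a$ has a smooth fibre at $t=\infty$, a loop of $a$ around that point acts only by a sign.)
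Each move changes $\Theta$ by some $R_y$ or not at all.
Different choices of order and signs change $\Theta$ by products of $S$, the $D_y$ and $-1$.
This proves the first claim, and it follows that $\ker\Theta$ and $Q\circ\Theta$ are $\Gamma$-invariant.

The class $\delta$ is non-zero.
Otherwise $\cV_a$ would have a non-zero flat section on the complement of this one arc, and $\cV$ would be reducible.
Hence $\Theta\neq0$, and $\Theta$ is injective because $W$ is irreducible.
Finally, $Q\circ\Theta\neq0$ because $Q$ has Witt index one, and Schur's lemma applies.
\end{proof}

The group $G$ preserves the set $\mathcal C$ of non-zero rational isotropic vectors with $P,P'\geq0$.
Let $\xi_\infty=(0,1,0)\in\mathcal C$.
Its stabilizer contains $R_y$ and $D_y$, so it is infinite as soon as $Y$ is non-empty.
We define the \emph{chamber} by the inequalities $P\leq P'$ and $0\leq z_y\leq P$.

\begin{lemma}\label{lem:stabilizer}
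A vector of $\mathcal C$ in the chamber with $0<P<P'$ has finite stabilizer in $G$.
Every vector of $\mathcal C$ is either equivalent under $G$ to a multiple of $\xi_\infty$, or has a stabilizer that is virtually abelian of rank at most $4$.
\end{lemma}

\begin{proof}
For the form dual to $Q$, the functionals $P'-P$, $\sqrt{\mu_y}\,z_y$ and $\sqrt{\mu_y}(P-z_y)$ are unit vectors defining the mirrors of $S$, $D_y$ and $R_y$.
The non-zero products between distinct ones are $-\sqrt{\mu_y}/2$ for the pair $S,R_y$, and $-1$ for the pair $D_y,R_y$.
This is the Gram matrix of a Coxeter system with labels $3$, $4$ or $6$, and $\infty$.
These functionals embed our space equivariantly in the dual of its geometric representation.
By Tits' theorem \cite[V, \S4.6]{Bou}, the stabilizer of a point of the chamber is generated by those of $S,D_y,R_y$ that fix it.

If $0<P<P'$, the generators fixing the point commute with one another, so the stabilizer is finite.
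Suppose that $0<P=P'$.
Then $\sum\mu_yz_y^2=4P^2$, so the $y$ with $z_y=P$ have total weight at most $4$.
The Gram matrix of $S$ and the corresponding $R_y$ is therefore positive semidefinite and of size at most $5$.
They generate a finite or affine Coxeter group, with translation rank at most $4$.
The remaining generators of the stabilizer are the $D_y$ with $z_y=0$, which are central in it.

Finally, take an integral vector of $\mathcal C$ that minimizes $P+P'$ in its orbit.
We may assume that $P\leq P'$ and $z_y\geq0$.
Then $z_y\leq P$, since otherwise $R_y$ would lower $P'$.
So the vector lies in the chamber, and it is a multiple of $\xi_\infty$ if $P=0$.
\end{proof}

\begin{proposition}\label{prop:thin}
For a twisted fibre of any type, if $W$ has signature $(2p,1)$ with $p\geq3$, then $\Gamma$ has infinite index in $\mathrm{O}(W_\Z)$.
\end{proposition}

\begin{proof}
Suppose that the index is finite.
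For every non-zero isotropic $f\in W$, the group $\Gamma\cap U_f$ is then free abelian of rank $2p-1\geq5$.
For its elements the sign in Lemma \ref{lem:theta} is $+$, because $G$ preserves $\mathcal C$.
So $\Gamma\cap U_f$ is a subquotient of the stabilizer of $\Theta f$ in $G$.
By Lemma \ref{lem:stabilizer}, every isotropic vector of $\Theta W$ is equivalent under $G$ to a multiple of $\xi_\infty$.

By Meyer's theorem, $W$ has a non-zero isotropic vector.
So some $G$-translate $W_1$ of $\Theta W$ contains $\xi_\infty$.
Since $W_1$ is non-degenerate, $W_1\cap\{P=1\}$ is an affine space of dimension $2p$.
Its projection to $\Q^Y$ has fibres parallel to $\xi_\infty$, so the image has dimension $2p-1\geq5$.
Five of the coordinates $z_y$ are independent on this image, and we choose a point where all five equal $1$.
Adding a multiple of $\xi_\infty$ gives an isotropic vector $\xi\in W_1$ with $P=1$.

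The reflections $D_y$ and $R_y$ preserve $P$.
Use them to bring each remaining $z_y$ into $[0,1]$.
The resulting vector has $4P'=\sum\mu_yz_y^2\geq5$, so it lies in the chamber with $0<P<P'$.
Thus $\xi$ has finite stabilizer, and it cannot be equivalent to a multiple of $\xi_\infty$.
This is a contradiction.
\end{proof}

\section{The Besser-Livn\'e Families Revisited}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
Let $\cE\to\PP^1$ be an elliptic surface with non-constant functional invariant.
Let $\Gamma\subseteq\mathrm{O}(W_\Z)$ be the monodromy group of its twists at a multiplicative fibre and a moving smooth fibre.
\begin{enumerate}[label=(\roman*)]
\item The Zariski closure of $\Gamma$ is $\mathrm{O}(W)$ if $\cE$ has a second multiplicative fibre, and $\SO(W)$ otherwise.
\item If $\cE$ is not rigid and $p_g(\cE)\geq1$, then $\Gamma$ is arithmetic.
\item If $\cE$ is extremal and $p_g(\cE)\geq2$, then $\Gamma$ is thin.
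\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop:dense}.
Since $\Gamma$ depends only on the monodromy tuple, part (ii) follows from Propositions \ref{prop:split}, \ref{prop:AB} and \ref{prop:C}.
In part (iii), $W$ has signature $(2p_g(\cE)+2,1)$ by \eqref{eq:signature}, so Proposition \ref{prop:thin} applies.
\end{proof}

\begin{corollary}
In Theorem \ref{thm:main}, suppose that $p_g(\cE)\geq2$ and that $\cE$ has no fibre of type $\II$, $\III$ or $\IV$.
Then $\Gamma$ is thin if $\cE$ is extremal, and arithmetic otherwise.
In particular, if $\cE$ is semistable with $r$ singular fibres, then for every choice of twisted fibre
$$\Gamma\text{ is thin if }r=2p_g(\cE)+4,\qquad\Gamma\text{ is arithmetic if }r>2p_g(\cE)+4.$$
\end{corollary}

\begin{proof}
By Lemma \ref{lem:h}, such a surface is rigid exactly when it is extremal.
In the semistable case $h(\cE)=r-4-2p_g(\cE)\geq0$.
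\end{proof}

\begin{example}
The elliptic modular surface of level $5$ has twelve fibres of type $\I_5$ and $p_g=4$.
Its twists have thin monodromy in $\mathrm{O}(10,1)$.
If one fibre is split into $\I_2$ and $\I_3$, the twists have arithmetic monodromy in $\mathrm{O}(10,2)$.
More generally, every connected trivalent plane graph with $4p$ vertices is the dessin of a semistable extremal surface with $p_g=p-1$.
We thus obtain thin monodromy groups in $\mathrm{O}(2p,1)$ for all $p\geq3$.
\end{example}

\begin{remark}
The theorem applies to every twist family whose members have a fibre of type $\I_m^*$ with $m\geq1$.
Indeed, twisting $\cE_a$ at $a$ and at that fibre gives a surface that is independent of $a$ and has a multiplicative fibre there.
\end{remark}

\begin{remark}
Some lower bound on $p_g$ is needed in (iii).
The twists of an extremal rational surface at a multiplicative fibre are K3 surfaces of generic Picard number $19$.
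Their base dominates a modular curve, as in \cite[Corollary 2]{DK}, so their monodromy is arithmetic.
We have not decided arithmeticity for the finitely many extremal K3 surfaces, for rigid surfaces with a fibre of type $\II$, $\III$ or $\IV$, or for non-extremal rational surfaces.
Nor have we treated families with $h(\cE_a)\geq2$ that have no fibre of type $\I_m^*$ with $m\geq1$.
\end{remark}

\end{document}
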